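\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathbf G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
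\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{On torsion limits of curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G20; 11G18, 11R23, 11R58}
\keywords{Torsion limit, class group, Shimura curve, class field tower}

\begin{abstract}
The $\ell$-torsion limit of a sequence of curves over a finite field compares
the $\ell$-rank of their class groups with their genus. Cascudo, Cramer and Xing
asked for its least value among sequences with many rational points. We prove
two vanishing theorems, for an arbitrary prime $\ell$ different from the
characteristic:

For every $f\ge1$ and all primes $p$ outside a set of density zero, there are
curves over $\FF_{p^{2f}}$ which \emph{attain the Drinfeld--Vl\u{a}du\c{t} bound}
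and have torsion limit zero. This determines the torsion limit over these
fields, and confirms a conjecture of Randriambololona for them.

Over \emph{every} finite field, there is an asymptotically good tower of curves
with torsion limit zero.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

Let $X$ be a smooth, projective and geometrically connected curve of genus $g$
over a finite field $\FF_q$, and let $\ell$ be a prime not dividing $q$. The
class group $\Jac(X)(\FF_q)$ is finite. The dimension of its $\ell$-torsion
subgroup, the \emph{$\ell$-rank} $d_\ell(X)$, lies between $0$ and $2g$.

Now let $X$ run through a sequence of curves with $g\to\infty$. The limit of
$|X(\FF_q)|/g$ is at most $\sqrt q-1$ \cite{VD}. The sequence is called
\emph{good} if the limit is positive, which can be achieved for all $q$
\cite{Ser}. If $q$ is a square there are \emph{optimal} sequences, with limit
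$\sqrt q-1$ \cite{Iha}. Applications to secret sharing, to frameproof codes and
to multiplication algorithms call for such sequences with few torsion points in
their class groups. The \emph{torsion limit} $J_r(q,a)$ is the least exponential
growth rate of the $r$-torsion among sequences with limit at least $a$.

This invariant is due to Cascudo, Cramer and Xing \cite{CCX}, who posed its
determination as an open problem, and independently to Randriambololona
\cite{Ran1}, who conjectured that it vanishes and proposed to approach it through
Hecke eigenvalues (see also \cite{Ran2} and the survey \cite{Bal}). For
$\ell\nmid q$, the known bounds are $J_\ell(q,a)\le2\log_q\ell$ and, if
$\ell\nmid q-1$, the bound $J_\ell(q,a)\le\log_q\ell$ coming from the Weil
pairing \cite[Section 2.2]{CCX}. They hold for all curves alike. The finer
results of \cite{CCX,BB,AST} concern torsion of order equal to the
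characteristic, and rest on the Deuring--Shafarevich formula. We know of no
earlier good sequence with $d_\ell=o(g)$.

Having many points does not by itself keep the torsion small. If $q$ is odd and
$X$ has $N$ rational points, then $X$ has a double cover of genus $O(g+N)$ which
is ramified at all of them. By genus theory its $2$-rank is at least $N-O(1)$.
Thus there are good sequences whose $2$-rank grows linearly, and the curves have
to be chosen with care.

Our first result, Theorem \ref{theoremA}, is that for every $\ell$ and every
$f\ge1$ we have
\[J_\ell(p^{2f},\,p^f-1)=0\]
for all primes $p$ outside a set of density zero. For $f=1$, the exceptional
primes even have a convergent sum of reciprocals. We use Shimura curves of
$\ell$-power level. Their $\ell$-rank is controlled by a Hecke operator on a
free module over an Iwasawa algebra, and a linear growth of the $\ell$-rank
forces this operator to have an eigenvalue in $\FF_\ell$. The main point,
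Proposition \ref{box}, is that only few Hecke operators can have such an
eigenvalue. We do not show that the exceptional set is empty, so the conjecture
is not settled for all square fields.

Our second result, Theorem \ref{theoremB}, has no exceptions: For every $q$ and
every $\ell\nmid q$ there is an $a>0$ with $J_\ell(q,a)=0$. Here we use a class
field tower over the projective line, whose ramification is arranged so that
the equations for a cocycle become triangular to first order. The price is that
$a$ is small.

Several of the tools are borrowed. Proposition \ref{harris} is an estimate of
Harris \cite{Har}, applied to towers of arithmetic manifolds by Calegari and
Emerton \cite{CE}. The comparison of Shimura curves with definite quaternion
algebras along a tower is used by Newton \cite{New}. The dimension count in
Proposition \ref{box} resembles Tamari's proof of the Ore condition for amenable
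groups. The groups in Section \ref{towers} are mild in the sense of Labute
\cite{Lab}, whose method of prescribing linking numbers we follow; Schmidt
\cite{Sch} extended it to split places and function fields. That chains of
commuting generators lead to sublinear ranks is a principle known from discrete
groups \cite{AGN}.


\section{Modular group algebras of pro-$\ell$ groups}

We fix a prime $\ell$ and write $k=\FF_\ell$. For a finitely generated
pro-$\ell$ group $G$, let $I_G$ be the augmentation ideal of the completed group
algebra $k[[G]]$. The symbol $\gr$ refers to the filtration by the powers of
$I_G$, and $[a,b]$ means $ab-ba$. This section collects the algebra we need.

Let $K$ be a uniform pro-$\ell$ group of dimension $d\ge1$. It is torsion-free,
and the normal subgroups $K_n:=K^{\ell^n}$ have index $\ell^{dn}$. We put
$\Lambda:=k[[K]]$.

\begin{thm}[Lazard]
If $\kappa_1,\dots,\kappa_d$ generate $K$, then $\gr\Lambda$ is the polynomial
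ring on the classes $u_j$ of the elements $\kappa_j-1$. The ring $\Lambda$ is a
left and right noetherian domain.
\end{thm}
\begin{proof}
\cite[Theorem 7.24 and Corollary 7.25]{DDMS}.
\end{proof}

In particular $\Lambda$ has a skew field of fractions $Q$, in which the elements
of $K$ are linearly independent over $k$.

\begin{prop}[Harris]\label{harris}
Let $\theta$ be an endomorphism of a free right $\Lambda$-module $P$ of finite
rank, and assume that $\theta$ is injective on $P\otimes_\Lambda Q$. Then its
kernel on $P\otimes_\Lambda k[K/K_n]$ has dimension $O(\ell^{(d-1)n})$.
\end{prop}
\begin{proof}
It suffices to bound the cokernel. Since $\theta$ is bijective over $Q$, every
basis vector of $P$ has a nonzero multiple in $\theta(P)$. So the cokernel is a
quotient of a sum of modules $k[K/K_n]/b\,k[K/K_n]$, for a fixed finite list of
elements $0\ne b\in\Lambda$. The associated graded space of such a module is a
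quotient of $k[u_1,\dots,u_d]/(u_1^{\ell^n},\dots,u_d^{\ell^n},\bar b)$, where
$\bar b\ne0$ is the initial form of $b$. Let $u^\alpha$ be the leading monomial
of $\bar b$. This ring is spanned by the monomials with exponents $<\ell^n$
which are not divisible by $u^\alpha$, and there are at most
$(\alpha_1+\dots+\alpha_d)\ell^{(d-1)n}$ of them.
\end{proof}

The next two propositions replace these facts for the groups of Section
\ref{towers}, which are not analytic.

\begin{prop}\label{jennings}
Let $G$ be a finite $\ell$-group, and let $\xi\in\gr k[G]$ be an element of
degree one with $\xi^{n-1}\neq0$. Then the kernel of left multiplication by
$\xi$ on $\gr k[G]$ has dimension at most $|G|/n$.
\end{prop}
\begin{proof}
By \cite{Qui}, $\gr k[G]$ is the restricted enveloping algebra of a restricted
Lie algebra containing $\xi$. By the Poincar\'e--Birkhoff--Witt theorem it is
free over its subalgebra $k[\xi]\cong k[u]/(u^m)$, where $m\ge n$. So the kernel
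has dimension $|G|/m$.
\end{proof}

\begin{prop}\label{mild}
Let $G$ be a pro-$\ell$ group, minimally generated by $x_1,\dots,x_4$, with
$\dim H^2(G,k)\le4$. Assume that the classes $\xi_i\in\gr k[[G]]$ of the
elements $x_i-1$ satisfy
\[[\xi_1,\xi_2]=[\xi_3,\xi_2]=[\xi_1,\xi_4]=0,\qquad
[\xi_3,\xi_4]=\epsilon\,\xi_4^2\]
for some $\epsilon\in k$. Then the products of a word in $\xi_2,\xi_4$ and a
word in $\xi_1,\xi_3$, in this order, form a basis of $\gr k[[G]]$. In
particular, no $\xi_i$ is nilpotent.
\end{prop}
\begin{proof}
Order the words of a given length lexicographically, with
$\xi_2<\xi_4<\xi_1<\xi_3$. The relations express $\xi_i\xi_j$, for $i$ odd and
$j$ even, by smaller words. Hence the given products span. There are $(j+1)2^j$
of them in degree $j$, so that
\[c_n:=\dim k[[G]]/I_G^{n+1}\le n2^{n+1}+1.\]
On the other hand, a minimal presentation of $G$ with $r\le4$ relations yields
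exact sequences
\[(k[[G]]/I_G^{n-1})^r\To(k[[G]]/I_G^{n})^4\To I_G/I_G^{n+1}\To0.\]
These give the Golod--Shafarevich inequality $c_n\ge1+4c_{n-1}-4c_{n-2}$ for
$n\ge1$, with $c_{-1}=0$ and $c_0=1$. The numbers $n2^{n+1}+1$ satisfy this
recursion with equality. By induction $c_n=n2^{n+1}+1$, so the spanning set is a
basis.
\end{proof}

Finally, we need a standard remark on Haar measure, in a form which does not
require continuity.

\begin{prop}\label{haar}
Let $\Omega$ be a profinite group, and let $\Psi$ be a homomorphism from
$\Omega$ to a linear algebraic group $\cG$ over an algebraically closed field,
with dense image. If $Z\subset\Omega$ has positive measure, then the Zariski
closure of $\Psi(Z)$ contains a connected component of $\cG$.
\end{prop}
\begin{proof}
Choose a subset $Z'\subset Z$ of positive measure for which the closure $\cY$ of
$\Psi(Z')$ is minimal. For all $\tau$ in some open subgroup, $Z'\cap\tau Z'$ has
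positive measure. Minimality gives $\cY\subset\Psi(\tau)\cY$, and the same holds
for $\tau^{-1}$. So the stabilizer of $\cY$ is a closed subgroup of finite index
in $\cG$, and contains $\cG^\circ$.
\end{proof}


\section{The $\ell$-rank of curves}\label{curves}

All fields in this section have characteristic different from $\ell$. The size
of the residue field at a place $v$ is denoted by $Nv$.

\begin{defn}
For $r>1$, the \emph{torsion limit} $J_r(q,a)$ is the infimum of
\[\liminf_{n\to\infty}\frac{\log_q|\Jac(X_n)(\FF_q)[r]|}{g(X_n)}\]
over all sequences of curves $X_n$ over $\FF_q$ with $g(X_n)\to\infty$ and
$\lim|X_n(\FF_q)|/g(X_n)\ge a$.
\end{defn}

The $\ell^j$-torsion of the class group has order at most $\ell^{jd_\ell(X)}$.
So one such sequence with $d_\ell(X_n)=o(g(X_n))$ shows that $J_r(q,a)=0$ for
all powers $r$ of $\ell$. We give two upper bounds for $d_\ell$, one for each of
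our theorems.

\begin{prop}\label{cohomology}
Let $C$ be a smooth, geometrically connected affine curve over $\FF_q$, and let
$\Gamma$ be the maximal pro-$\ell$ quotient of $\pi_1(C)$.
\begin{enumerate}
\item We have $\dim H^2(\Gamma,k)\le\dim H^1(\Gamma,k)-1$.
\item Let $\Gamma'\subset\Gamma$ be an open normal subgroup whose covering is
geometrically connected, with smooth completion $X$. Then
$d_\ell(X)\le\dim H^1(\Gamma',k)$.
\end{enumerate}
\end{prop}
\begin{proof}
The pro-covering with group $\Gamma$ has no $\ZZ/\ell$-covering. Hence
$H^1(\Gamma,k)=H^1_{et}(C,k)$, and $H^2(\Gamma,k)$ injects into $H^2_{et}(C,k)$.
Since $C$ is affine, the Hochschild--Serre spectral sequence gives
$\dim H^1_{et}(C,k)=1+\dim\ker(\Fr-1)$ and
$\dim H^2_{et}(C,k)=\dim\operatorname{coker}(\Fr-1)$, where $\Fr$ acts on the
finite-dimensional space $H^1_{et}(C_{\bar\FF_q},k)$. This proves (i).

By class field theory, $X$ has an unramified covering with group
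$(\ZZ/\ell)^{d_\ell(X)}$. Its Galois closure over $C$ is \'etale of $\ell$-power
degree, so this group is a quotient of $\Gamma'$.
\end{proof}

We turn to Shimura curves. Let $F$ be a totally real number field of degree $f$,
with ring of finite adeles $\widehat F$. Choose a finite place $\fr\nmid\ell$,
and a totally definite quaternion algebra $D$ over $F$ which is split at $\fr$
and above $\ell$. Let $B$ be the quaternion algebra obtained from $D$ by changing
the invariants at $\fr$ and at one real place. We write $\GG$ and $\GG'$ for the
algebraic groups $D^\times/F^\times$ and $B^\times/F^\times$, and identify them
at all finite places other than $\fr$. A finite place is \emph{good} if it is
prime to $\ell$, to $\fr$ and to the discriminant of $D$.

Let $U=\prod_{v\nmid\ell}U_v\subset\GG(\widehat F)$ be the image of the units of
an Eichler order of level $\fr$, and let $U'\subset\GG'(\widehat F)$ be the image
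of the units of a maximal order which agrees with it away from $\fr$. Both have
trivial component above $\ell$. Choose an open uniform subgroup
$K\subset\PGL_2(F\otimes\QQ_\ell)$; it has dimension $3f$. We put
\[Y:=\GG(F)\backslash\GG(\widehat F)/U,\qquad Y_n:=Y/K_n,\]
and let $M_n$ be the Shimura curve over $F$ with complex points
\[\GG'(F)\backslash\bigl((\mathbb C\smallsetminus\mathbb R)\times
\GG'(\widehat F)/U'K_n\bigr).\]
The intersection of $\GG(F)$ with a conjugate of $UK$ is finite and embeds into
$K$, so it is trivial. Thus $K$ acts freely on $Y$, with a finite number $h$ of
orbits. Similarly, the Fuchsian groups defining $M_n$ are torsion-free and
cocompact.

For a good place $v$, write the double coset of
$\operatorname{diag}(\varpi_v,1)$, with $\varpi_v$ a uniformizer, as the
disjoint union of the cosets $\gamma_{v,i}U_v$ for $0\le i\le Nv$. The Hecke
operator $T_v$ acts on $\Jac(M_n)$, and it acts on functions on $Y$ by
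\[(T_v\varphi)(y)=\sum_i\varphi(y\gamma_{v,i}).\]
It is self-adjoint, because we have divided by the centre.

\begin{thm}[Shimura, Ihara, Carayol]\label{ihara}
Let $v$ be a good place and $q=Nv$.
\begin{enumerate}
\item The curve $M_n$ has good reduction at $v$, and on the reduction of its
Jacobian $T_v=\Fr+\Ver$ is the sum of Frobenius and Verschiebung.
\item The geometric components of the reduction are defined over $\FF_{q^2}$.
Their number is bounded independently of $n$, and they have a common genus
$g_n\asymp\ell^{3fn}$.
\item At least one component has $(q-1)(g_n-1)$ or more points over $\FF_{q^2}$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i) see \cite{Car1}, and \cite[Section 1]{Nek} for the quotient by the
centre. By the reciprocity law, the Galois group permutes the components
transitively through a quotient of the finite group
$F^\times_+\backslash\widehat F^\times/\widehat F^{\times2}
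\prod_{w\nmid\ell}\mathcal O_w^\times$, which has exponent $2$. Since $M_n\to M_0$
is \'etale of degree $\ell^{3fn}$, this gives (ii).

Part (iii) is due to Ihara \cite{Iha}, and we recall how it follows from (i).
Let $c$ be the number of components. The correspondence $R=T_v^2-(q+1)$ is
effective of degree $q^2+q$, preserves every component, and contains no
component of the diagonal. The Lefschetz formula gives
$\tr(R\mid H^1)\le2c(q^2+q)$. By (i) we have
$\tr(R\mid H^1)=2\tr(\Fr^2\mid H^1)+2cg_n(q-1)$. So the total number of points,
$c(q^2+1)-\tr(\Fr^2\mid H^1)$, is at least $c(q-1)(g_n-1)$.
\end{proof}

\begin{thm}[\v Cerednik, Drinfeld]\label{cerednik}
The Jacobian of $M_n$ has purely toric reduction at $\fr$. The character group
$\Xi_n$ of the torus is the first homology group of a graph with edge set $Y_n$,
and the inclusion $\Xi_n\subset\ZZ^{Y_n}$ commutes with $T_v$ for all good $v$.
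\end{thm}
\begin{proof}
\cite[Section 3]{Raj} and \cite[Section 1]{Nek}.
\end{proof}

\begin{prop}\label{rankbound}
Let $v$ be a good place, $q=Nv$, and $\theta_v:=T_v^2-(q+1)^2$. Every component
$X_n$ of the reduction of $M_n$, viewed as a curve over $\FF_{q^2}$, satisfies
\[d_\ell(X_n)\le2\dim\ker(\theta_v\mid k^{Y_n}).\]
\end{prop}
\begin{proof}
If $P$ is an $\FF_{q^2}$-point of the reduction of $\Jac(M_n)$, then
$\Ver P=\Ver\Fr^2P=q\Fr P$. Hence $T_vP=(q+1)\Fr P$ and $\theta_vP=0$. Reduction
is bijective on $\ell$-torsion, so $d_\ell(X_n)$ is at most the dimension of the
kernel of $\theta_v$ on $\Jac(M_n)[\ell]$. The toric uniformization at $\fr$
gives an exact sequence
\[0\To\Hom(\Xi_n,\mu_\ell)\To\Jac(M_n)[\ell]\To\Xi_n/\ell\,\Xi_n\To0,\]
compatible with the self-adjoint operator $T_v$. The kernels of $\theta_v$ on
the two outer terms have the same dimension. Finally $\Xi_n$ is the kernel of a
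boundary map, so $\Xi_n/\ell\,\Xi_n$ injects into $k^{Y_n}$.
\end{proof}


\section{Torsion limits of Shimura curves}

We keep the notation $F,Y,K,h$ of the previous section, and assume from now on
that $F$ is \emph{cyclic} over $\QQ$. As before, $Q$ is the skew field of
fractions of $\Lambda=k[[K]]$.

\begin{defn}
Let $W$ be the right $Q$-vector space of functions $\varphi:Y\to Q$ with
$\varphi(y\kappa)=\kappa^{-1}\varphi(y)$ for all $\kappa\in K$, and let
$P\subset W$ be the submodule of functions with values in $\Lambda$. Let $\TT$
be the inverse limit of the finite commutative $k$-algebras generated by the
operators $T_v$, for good $v$, on the spaces $k^{Y_n}$.
\end{defn}

Since $K$ acts freely on $Y$, the module $P$ is free of rank $h$, and
$W=P\otimes_\Lambda Q$. Taking the coefficient of the identity gives
Hecke-equivariant isomorphisms
\begin{equation}\label{control}
P\otimes_\Lambda k[K/K_n]\cong k^{Y_n}.
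\end{equation}
Therefore the profinite ring $\TT$ acts continuously on $P$, and $Q$-linearly on
$W$.

\begin{prop}\label{primes}
There is a set $\mathcal P$ of at most $h$ closed prime ideals of $\TT$, each of
them the annihilator of a nonzero element of $W$, such that every element of
$\TT$ outside their union is injective on $W$.
\end{prop}
\begin{proof}
Write $W$ as a sum of indecomposable $(\TT,Q)$-bimodules $W_i$. By Fitting's
lemma, every element of $\TT$ is nilpotent or bijective on $W_i$. The nilpotent
ones form a prime ideal $\fp_i$. It kills a simple sub-bimodule of $W_i$, and is
therefore the annihilator of any nonzero $\varphi$ in this sub-bimodule. After
clearing denominators we have $\varphi\in P$, so $\fp_i$ is closed.
\end{proof}

The following estimate is the heart of the proof. It plays the relations
satisfied by an eigenfunction against the linear independence of $K$ in $Q$.

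\begin{prop}\label{box}
Let $\Sigma$ be a finite set of good places. Assume that there is a nonzero
$\varphi\in W$ with $T_v\varphi=\lambda_v\varphi$ and $\lambda_v\in k$ for all
$v\in\Sigma$. Then
\[\prod_{v\in\Sigma}\frac{Nv+2}{Nv+1}\le h.\]
\end{prop}
\begin{proof}
Consider the finite set
\[\Delta:=\prod_{v\in\Sigma}\{1,\gamma_{v,0},\dots,\gamma_{v,Nv}\}
\subset\GG(\widehat F),\qquad|\Delta|=\prod_{v\in\Sigma}(Nv+2).\]
For $y\in\GG(\widehat F)$, let $V_y\subset Q$ be the $k$-span of the values
$\varphi(y\delta)$ with $\delta\in\Delta$. If $\delta_v=1$, then
\[\varphi(y\delta\gamma_{v,0})=\lambda_v\varphi(y\delta)
-\sum_{i\ge1}\varphi(y\delta\gamma_{v,i}).\]
Using this at one place after the other, we see that $V_y$ is spanned by the
values at those $\delta$ with $\delta_v\ne\gamma_{v,0}$ for all $v\in\Sigma$.
Hence
\begin{equation}\label{upper}
\dim_kV_y\le\prod_{v\in\Sigma}(Nv+1).
\end{equation}

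Now choose $y_0\in Y$ with $\varphi(y_0)\ne0$. The compact space
$\GG(F)\backslash\GG(\widehat F)$ has a right invariant probability measure. It
is the disjoint union of $h$ free orbits of $UK$, so the preimage of $y_0K$ has
measure $1/h$. By averaging, there is a $y$ such that $y\delta$ maps to $y_0K$
for at least $|\Delta|/h$ elements $\delta\in\Delta$.

The images of the points $y\delta$ in $Y$ are distinct. Indeed, suppose that
$y\delta=\beta y\delta'u$ with $\beta\in\GG(F)$ and $u\in U$. The components of
$\delta,\delta',u$ above $\ell$ are trivial, so $\beta=1$. Then
$\delta U=\delta'U$, which forces $\delta=\delta'$.

Thus $V_y$ contains $\kappa^{-1}\varphi(y_0)$ for at least $|\Delta|/h$
distinct $\kappa\in K$. These elements are linearly independent over $k$, since
$\varphi(y_0)$ is invertible in $Q$. So $\dim_kV_y\ge|\Delta|/h$, and we
conclude by \eqref{upper}.
\end{proof}

This suffices for $f=1$. For $f>1$ we need the places of degree $f$, which are
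too sparse to be seen by Proposition \ref{box}. We reach them through Galois
representations.

Let $S_0$ be a finite set of primes which contains those ramified in $F$ and
those below a place that is not good. Let $\Omega$ be the Galois group of the
maximal extension of $\QQ$ unramified outside $S_0\cup\{\infty\}$, and let
$\Omega_F\subset\Omega$ be the subgroup fixing $F$. We write $\omega$ for the
cyclotomic character modulo $\ell$.

\begin{thm}\label{galois}
There is a continuous central function $t:\Omega_F\to\TT$ with $t(\Frob_v)=T_v$
for all $v$ not above $S_0$. Under any ring homomorphism from $\TT$ to an
algebraically closed field $E$, it becomes the trace of a semisimple
representation $\rho:\Omega_F\to\GL_2(E)$ with determinant $\omega$.
\end{thm}
\begin{proof}
Every system of Hecke eigenvalues on $\bar\QQ_\ell^{Y_n}$ is the trace of a
two-dimensional Galois representation with cyclotomic determinant. For systems
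which factor through the reduced norm this is class field theory. For the others
it follows from the Jacquet--Langlands correspondence and \cite{Car2,Tay}. These
representations glue to a continuous determinant, in the sense of \cite{Che},
with values in the Hecke algebra of $\ZZ_\ell^{Y_n}$. We reduce modulo $\ell$,
pass to the limit, and apply \cite[Theorem 2.12]{Che}.
\end{proof}

\begin{cor}\label{thin}
Let $\fp\in\mathcal P$.
\begin{enumerate}
\item The sum of $1/Nv$ over the good places with $T_v\in k+\fp$ converges.
\item The closed set $\{\sigma\in\Omega_F:t(\sigma)\in k+\fp\}$ contains no
coset of a subgroup of finite index.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), apply Proposition \ref{box} to an element of $W$ with annihilator
$\fp$. If (ii) failed, finitely many translates of this closed set would cover
$\Omega_F$, so it would have an interior point. By Chebotarev's theorem, it
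would then contain $\Frob_v$ for a set of places of positive density, which
contradicts (i).
\end{proof}

\begin{prop}\label{inert}
Let $\fp\in\mathcal P$, and let $Z$ be the set of all $\sigma\in\Omega$ which
restrict to a generator of $\Gal(F/\QQ)$ and satisfy $t(\sigma^f)\in k+\fp$.
Then $Z$ is closed, stable under conjugation, and of measure zero.
\end{prop}
\begin{proof}
The set $Z$ is clearly closed. If $\sigma\in Z$, every element of $\Omega$ has
the form $\tau\sigma^j$ with $\tau\in\Omega_F$. So the conjugates of $\sigma^f$
under $\Omega$ and under $\Omega_F$ coincide, and $Z$ is stable under
conjugation.

We assume that $Z$ has positive measure, and derive a contradiction in four
steps. Let $E$ be an algebraic closure of the fraction field of $\TT/\fp$, and
let $\rho$ be the representation of Theorem \ref{galois}.

\emph{Step 1:} Let $\cH$ be the Zariski closure of the image of $\rho$. Since
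$\rho$ is semisimple with determinant of finite order, $\cH^\circ$ is a
connected reductive subgroup of $\SL_2$. If it is trivial, then $\tr\rho=2$ on a
subgroup of finite index. If it is a torus not centralized by $\cH$, then
$\tr\rho=0$ outside a subgroup of index two. Both are excluded by Corollary
\ref{thin}(ii). So either $\cH^\circ=\SL_2$, or
$\rho=\psi\oplus\psi^{-1}\omega$ for a character $\psi$ with infinite image.

\emph{Step 2:} Let $\Psi$ be the representation of $\Omega$ induced by $\rho$,
and let $\cG$ be the Zariski closure of its image. The underlying space is a sum
of $f$ blocks of dimension two, which are permuted by $\cG$, and $\Omega_F$ acts
on the first block by $\rho$. For $\beta\in\cG$, let $\Phi(\beta)$ be the trace
of $\beta^f$ on the first block. This is a regular function, with values in the
finite set $k$ on $\Psi(Z)$. By Proposition \ref{haar}, $\Phi$ is constant on a
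component $\cC$ of $\cG$ which meets $\Psi(Z)$. The elements of $\cC$ permute
the blocks transitively.

\emph{Step 3:} Suppose that $\cH^\circ=\SL_2$. Then $\cG^\circ\subset\SL_2^f$
maps onto every factor. Its radical maps trivially to every factor, so
$\cG^\circ$ is semisimple. Choose a Borel subgroup of $\cG^\circ$ and a maximal
torus in it. All such pairs are conjugate, so some $\beta\in\cC$ normalizes
both. The sum of the positive coroots is a nontrivial cocharacter $\nu$ which
commutes with $\beta$.

As $\beta$ permutes the blocks transitively, $\nu$ is nontrivial on the first
block. In a suitable basis it acts there by $\operatorname{diag}(z^m,z^{-m})$
with $m\neq0$, and then $\beta^f$ acts by some invertible matrix
$\operatorname{diag}(b,b')$. The function
\[z\longmapsto\Phi(\beta\nu(z))=bz^{mf}+b'z^{-mf}\]
is not constant, which contradicts Step 2.

\emph{Step 4:} Suppose that $\rho=\psi\oplus\psi^{-1}\omega$. The two characters
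are distinct, so the kernel of $\rho$ consists of the $\sigma$ with
$t(\sigma\tau)\equiv t(\tau)\bmod\fp$ for all $\tau$. Hence it is closed, and
$\psi$ factors through the profinite abelianization $\Omega_F^{ab}$.

Let $\operatorname{tf}:\Omega^{ab}\to\Omega_F^{ab}$ be the transfer. If $\sigma$
restricts to a generator of $\Gal(F/\QQ)$, then
$\operatorname{tf}(\sigma)=\sigma^f$. By Step 2, the character
$\psi\circ\operatorname{tf}$ therefore takes only finitely many values on
$\Psi^{-1}(\cC)$. This is a coset of a subgroup of finite index, so
$\psi\circ\operatorname{tf}$ has finite image.

Since $F$ is abelian over $\QQ$, Leopoldt's conjecture holds for $F$ at every
prime \cite{Bru}. By class field theory, the natural map from $\Omega_F^{ab}$ to
$\Omega^{ab}=\prod_{p\in S_0}\ZZ_p^\times$ then has finite kernel. Its composite
with $\operatorname{tf}$ is the $f$-th power map of $\Omega^{ab}$, whose image
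has finite index. So the image of $\operatorname{tf}$ has finite index in
$\Omega_F^{ab}$. Hence $\psi$ has finite image, which contradicts Step 1.
\end{proof}

\begin{thm}\label{theoremA}
Let $\ell$ be a prime and $f\ge1$. There is a set $\mathcal E$ of primes, of
density zero, with the following property. For every prime $p\notin\mathcal E$
and $q=p^f$, there are curves $X_n$ over $\FF_{q^2}$ of genus $g_n\to\infty$
with
\[|X_n(\FF_{q^2})|\ge(q-1)(g_n-1)\qquad\text{and}\qquad
d_\ell(X_n)=O\bigl(g_n^{1-1/(3f)}\bigr).\]
In particular, $J_r(q^2,a)=0$ for all $a\le q-1$ and all powers $r$ of $\ell$.
If $f=1$, then $\sum_{p\in\mathcal E}1/p$ converges.
\end{thm}
\begin{proof}
Let $\mathcal E$ be the set of primes for which no such curves exist. Fix a
totally real cyclic field $F$ of degree $f$. Let $p\notin S_0$ be inert in $F$,
and let $v$ be the place above $p$, so that $Nv=q$.

Suppose that $\theta_v$ is injective on $W$. Choose components $X_n$ as in
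Theorem \ref{ihara}(iii). Proposition \ref{rankbound}, the isomorphism
\eqref{control} and Proposition \ref{harris} give
$d_\ell(X_n)=O(\ell^{(3f-1)n})$. Since $g_n\asymp\ell^{3fn}$, we obtain
$p\notin\mathcal E$.

So if $p\in\mathcal E$, then $\theta_v$ lies in some $\fp\in\mathcal P$ by
Proposition \ref{primes}. As $\fp$ is prime, it follows that
$T_v\equiv\pm(q+1)\bmod\fp$, and in particular $T_v\in k+\fp$. For $f=1$ every
prime is inert, and Corollary \ref{thin}(i) shows that
$\sum_{p\in\mathcal E}1/p$ converges.

In general $\Frob_p^f$ is a Frobenius element at $v$, so $\Frob_p$ lies in one
of the finitely many sets $Z$ of Proposition \ref{inert}. Their union is closed,
stable under conjugation and of measure zero. By Chebotarev's theorem, the
primes of $\mathcal E$ which are inert in $F$ have density zero.

Finally we vary $F$. Take $m$ distinct primes $p_i\equiv1\pmod{2f}$, and let
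$F_i$ be the subfield of degree $f$ of $\QQ(\mu_{p_i})$. These fields are
cyclic, totally real and linearly disjoint. The primes which are inert in none
of them have density at most $(1-1/f)^m$. This bounds the upper density of
$\mathcal E$ for every $m$, so $\mathcal E$ has density zero.

By the Drinfeld--Vl\u{a}du\c{t} bound, $|X_n(\FF_{q^2})|/g_n$ tends to $q-1$.
This gives the statement on $J_r$.
\end{proof}

\begin{rem}
To treat a given field $\FF_{q^2}$, it would suffice to find one choice of
$F,D,\fr$ and one good place $v$ of norm $q$ for which $\theta_v$ is injective
on $W$. Proposition \ref{box} only constrains many places together, and does not
decide this.
\end{rem}


\section{Torsion limits of class field towers}\label{towers}

In this section $q$ is any prime power not divisible by $\ell$, and
$L:=\FF_q(s)$. We identify the finite places of $L$ with monic irreducible
polynomials. A \emph{character} is a continuous homomorphism from the absolute
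Galois group of $L$ to the additive group $k$.

\begin{prop}\label{places}
There are distinct finite places $v_1,\dots,v_4$, a set $S$ consisting of these
and at most one further finite place, of degree one, and characters
$\chi_1,\dots,\chi_4$ unramified outside $S$, with the following properties:
\begin{enumerate}
\item The character $\chi_j$ is ramified at $v_j$, unramified at $v_i$ for
$i\ne j$, and trivial on the decomposition group at $\infty$.
\item We have $Nv_i\equiv1\pmod\ell$ for all $i$. The degrees of $v_1,v_2,v_3$
are divisible by $\ell$, and $\deg v_4\equiv1\pmod\ell$.
\item The linking numbers $l_{ij}:=\chi_j(\Frob_{v_i})$, for $i\ne j$, satisfy
\[l_{12}=l_{21}=l_{23}=l_{32}=l_{14}=l_{43}=1,\]
and the other six vanish.
\end{enumerate}
\end{prop}
\begin{proof}
We fix an isomorphism $\mu_\ell\cong k$, and write $\ell$-th power residue
symbols $(u/v)$ additively.

Suppose first that $\ell\mid q-1$. Put $v_4=s+1$, and let $\chi_4$ be the Kummer
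character of $(s+1)/s$. Choose $v_1,v_2,v_3$ successively, of degree divisible
by $\ell$. By Chebotarev's theorem we may prescribe the symbols $(s/v_i)$,
$(v_4/v_i)$ and $(v_j/v_i)$ for $j<i$, because the polynomials $s,v_4,v_j$ and a
generator of $\FF_q^\times$ are independent modulo $\ell$-th powers. Let
$\chi_i$ be the Kummer character of $v_i$, and put $S=\{s,v_1,\dots,v_4\}$.

Then (ii) holds. So does (i), since every radicand is monic of degree divisible
by $\ell$. The reciprocity law \cite[Theorem 3.3]{Ros} gives $(u/v)=(v/u)$ for
distinct monic irreducible polynomials, one of which has degree divisible by
$\ell$. For $j<i\le3$ and for $i\le3$, respectively, we thus have
\[l_{ij}=l_{ji}=(v_j/v_i),\qquad\qquad l_{4i}=(v_4/v_i),\quad
l_{i4}=(v_4/v_i)-(s/v_i).\]
So the values in (iii) can be realized.

Now suppose that $\ell\nmid q-1$, and put $L':=L(\mu_\ell)$. Every surjection
$\iota:(\FF_q[s]/v)^\times\to k$ kills $\FF_q^\times$. By class field theory it
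defines a character $\chi$ which is ramified exactly at $v$, is trivial on the
decomposition group at $\infty$, and satisfies $\chi(\Frob_u)=\iota(u)$ for the
finite places $u\ne v$.

Assume that $v_j$ and $\chi_j$ have been chosen for $j<i$. Let $L_1$ be the
extension of $L'$ generated by $\FF_{q^\ell}$ and the fields cut out by these
$\chi_j$, and let $L_2$ be generated over $L'$ by the $\ell$-th roots of these
$v_j$. The groups $\Gal(L_1/L')$ and $\Gal(L_2/L')$ are $k^i$ and $k^{i-1}$. The
group $\Gal(L'/L)$ acts trivially on the first, and by the nontrivial character
$\omega$ on the second. Hence $L_1$ and $L_2$ are linearly disjoint over $L'$.

By Chebotarev's theorem, there is a new finite place $v_i$ and a place $w$ of
$L_1L_2$ above it whose Frobenius element over $L$ is any prescribed element of
$\Gal(L_1/L')\times\Gal(L_2/L')$. Then $v_i$ splits in $L'$, so
$Nv_i\equiv1\pmod\ell$. The power residue symbol at $w|_{L'}$ is a surjection
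$(\FF_q[s]/v_i)^\times\to k$, and we let $\chi_i$ be the associated character.
The first component of the Frobenius element prescribes $\deg v_i\bmod\ell$ and
the numbers $l_{ij}$ for $j<i$, and the second prescribes the numbers $l_{ji}$.
So (i) to (iii) can be realized with $S=\{v_1,\dots,v_4\}$.
\end{proof}

We fix these data, and let $\Gamma$ be the maximal pro-$\ell$ quotient of the
fundamental group of $\PP^1_{\FF_q}\smallsetminus S$.

\begin{prop}\label{relations}
The group $\Gamma$ is minimally generated by elements $x_0,\dots,x_4$, where
$x_0$ is a Frobenius element at $\infty$, and $\dim H^2(\Gamma,k)\le4$. There is
an $\epsilon\in k$ such that, with $e_i:=x_i-1$, the four elements
\begin{equation}\label{quadrics}
[e_3,e_2],\qquad[e_1,e_2],\qquad[e_1,e_4],\qquad[e_3+e_0,e_4]-\epsilon e_4^2
\end{equation}
of $k[[\Gamma]]$ lie in $I_\Gamma^3$.
\end{prop}
\begin{proof}
Let $\chi_0$ be the character of the constant field extension with
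$\chi_0(\Frob_v)=\deg v$. All ramification is tame, so the inertia groups are
procyclic. Any character of $\Gamma$ becomes unramified at $v_1,\dots,v_4$ after
subtracting a combination of $\chi_1,\dots,\chi_4$. It is then tamely ramified
in at most one geometric point of $\PP^1$, and hence is a multiple of $\chi_0$.
So $\chi_0,\dots,\chi_4$ is a basis of $H^1(\Gamma,k)$, and Proposition
\ref{cohomology}(i) gives the bound for $H^2$.

For $i\ge1$, let $x_i$ be a generator of an inertia group at $v_i$ with
$\chi_i(x_i)=1$. Then $\chi_j(x_i)=\delta_{ij}$ for $0\le i,j\le4$, so the $x_i$
form a minimal system of generators.

Choose a Frobenius element $y_i$ in the corresponding decomposition group, with
$\chi_i(y_i)=0$. It satisfies $y_ix_i=x_i^{Nv_i}y_i$. Since $\ell$ divides
$Nv_i-1$, we have $x_i^{Nv_i}\equiv x_i+\epsilon_ie_i^2$ modulo $I_\Gamma^3$,
where $\epsilon_i=\binom{Nv_i-1}{2}\in k$. Therefore
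\[[y_i-1,e_i]\equiv\epsilon_ie_i^2\pmod{I_\Gamma^3}.\]
For odd $\ell$ all $\epsilon_i$ vanish. For $\ell=2$ and $i\le3$ the degree of
$v_i$ is even, so $Nv_i\equiv1\pmod 8$ and again $\epsilon_i=0$.

Modulo $I_\Gamma^2$ we have $y_i-1\equiv(\deg v_i)e_0+\sum_{j\ne i}l_{ij}e_j$.
For $i=1,2,3,4$ this is
\[e_2+e_4,\qquad e_1+e_3,\qquad e_2,\qquad e_3+e_0.\]
The relations for $i=3,2,1,4$, taken in this order, now give the four assertions
of \eqref{quadrics}, with $\epsilon=\epsilon_4$.
\end{proof}

\begin{thm}\label{theoremB}
For every prime power $q$ and every prime $\ell\nmid q$, there is a tower of
Galois coverings $X_n\to\PP^1$ over $\FF_q$, of genus $g_n\to\infty$, with
\[\lim_{n\to\infty}\frac{|X_n(\FF_q)|}{g_n}\ge a:=\frac{2}{\deg S-2}>0
\qquad\text{and}\qquad\lim_{n\to\infty}\frac{d_\ell(X_n)}{g_n}=0.\]
In particular, $J_r(q,a)=0$ for all powers $r$ of $\ell$.
\end{thm}
\begin{proof}
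Let $G$ be the quotient of $\Gamma$ by the closed normal subgroup generated by
$x_0$. We first construct the tower, and then bound its $\ell$-rank by counting
cocycles.

\emph{Step 1:} The group $\Gamma$ has a presentation on $x_0,\dots,x_4$ with at
most four relations. Setting $x_0=1$, we see that $G$ is minimally generated by
$x_1,\dots,x_4$ and that $\dim H^2(G,k)\le4$. By \eqref{quadrics}, Proposition
\ref{mild} applies to $G$. Hence none of $\xi_1,\dots,\xi_4\in\gr k[[G]]$ is
nilpotent.

Consider the open normal subgroups $G_n:=\{\sigma\in G:\sigma-1\in I_G^n\}$, of
index $m_n$, and put $V:=k[G/G_n]$. The kernel of $k[[G]]\to V$ lies in $I_G^n$,
so $\xi_i^{n-1}\ne0$ in $\gr V$. In particular $m_n\ge n$. By Proposition
\ref{jennings},
\begin{equation}\label{small}
\dim\ker(\xi_i\mid\gr V)\le m_n/n\qquad\text{for $1\le i\le4$}.
\end{equation}

\emph{Step 2:} Let $X_n\to\PP^1$ be the covering with group $G/G_n$. The place
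$\infty$ splits completely, so $X_n$ is geometrically connected and has at least
$m_n$ rational points. The covering is tame and unramified outside $S$. The
Hurwitz formula and the Weil bound give
\[2g_n-2\le m_n(\deg S-2),\qquad m_n\le q+1+2g_n\sqrt q.\]
Thus $g_n\to\infty$ and $m_n=O(g_n)$. The ratio $|X_n(\FF_q)|/(g_n-1)$ is
eventually nonincreasing along the tower, and its limit is at least $a$.

\emph{Step 3:} A continuous cocycle $z:\Gamma\to V$ is the same as a
$k[[\Gamma]]$-linear map $I_\Gamma\to V$, and is determined by the five values
$z_i=z(x_i)$. Each element in \eqref{quadrics} can be written as $\sum_jb_je_j$
with $b_j\in I_\Gamma^2$. Applying $z$ to these four identities, we find that
$(z_0,\dots,z_4)$ lies in the kernel of a map $V^5\to V^4$, given by a matrix
with entries in $I_\Gamma$.

The leading term of a vector in this kernel is killed by the linear part of the
matrix. As $e_0$ acts as zero on $V$, the dimension of the space of cocycles is
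at most that of the space of solutions in $(\gr V)^5$ of
\[\xi_2z_3=\xi_3z_2,\qquad\xi_2z_1=\xi_1z_2,\qquad\xi_1z_4=\xi_4z_1,\qquad
\xi_4z_0=\xi_3z_4-\xi_4z_3-\epsilon\,\xi_4z_4.\]
This system is triangular. Once $z_2$ is given, $z_3$ and $z_1$ are determined
modulo $\ker\xi_2$, then $z_4$ modulo $\ker\xi_1$, and then $z_0$ modulo
$\ker\xi_4$. By \eqref{small}, the cocycles have dimension at most
$m_n+4m_n/n$.

\emph{Step 4:} The coboundaries have dimension $\dim V-\dim V^\Gamma=m_n-1$.
Proposition \ref{cohomology}(ii) and Shapiro's lemma now give
\[d_\ell(X_n)\le\dim H^1(\Gamma,V)\le1+4m_n/n.\]
Since $m_n=O(g_n)$, the theorem follows.
\end{proof}

\begin{rem}
The generator $x_0$, which accounts for the constant field, acts trivially on
$V$ but still contributes the unknown $z_0$. The condition
$\deg v_4\equiv1\pmod\ell$ makes it appear in the last equation. This is why the
argument bounds the whole class group, and not only its quotient by the classes
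supported above $\infty$.
\end{rem}

\begin{rem}
In both theorems the curves depend on $\ell$. We obtain no information on
$J_r(q,a)$ when $r$ has two distinct prime factors.
\end{rem}


\end{document}
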